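\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mF}{\mathcal F}
\newcommand{\mL}{\mathcal L}
\newcommand{\mO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\wt}{\widetilde}
\newcommand{\tf}{\tilde f}

\title[Quasi-isometric center: short proofs]{Short proofs of accessibility and classification for quasi-isometric center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Z.~Feng on non-wandering partially hyperbolic diffeomorphisms of closed 3-manifolds with quasi-isometric center. Such a diffeomorphism is accessible unless the fundamental group is virtually solvable. Up to finite lifts and iterates, it is a skew product or a discretized Anosov flow.

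The two proofs are independent of each other. The first compares the lengths of unstable segments. The second is a closing lemma followed by the pigeonhole principle. Neither uses hyperbolic geometry of leaves, the structure theory of Anosov flows, or the classification on manifolds with solvable fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Partial hyperbolicity goes back to Brin and Pesin \cite{BP74} and to Pugh and Shub \cite{PS72}. It weakens the Anosov condition by allowing, between a contracted bundle $E^s$ and an expanded bundle $E^u$, a center bundle $E^c$ of intermediate behavior. In dimension three, two questions have guided the subject: which of these systems are ergodic, and which of them resemble the classical examples.

Feng \cite{Feng24} answered both questions for non-wandering systems with \emph{quasi-isometric center}. This means that there are an invariant foliation $\mF^c$ tangent to $E^c$ and constants $r,R>0$ with
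\begin{equation}\label{QI}
f^n(\mF^c_r(x))\subset \mF^c_R(f^n(x))\qquad\text{for all }x\in M,\ n\in\Z .
\end{equation}
We reprove both answers, under the same hypotheses, by elementary arguments in the universal cover.

\subsection{Accessibility and ergodicity in dimension three}

A partially hyperbolic diffeomorphism is \emph{accessible} if any two points are joined by a finite chain of stable and unstable segments. Accessibility is the usual route to ergodicity. Hertz, Hertz and Ures conjectured that, for conservative systems in dimension three, the only obstruction to ergodicity is a torus tangent to $E^s\oplus E^u$; see \cite{HHU08b,HHU11}. The first theorem of \cite{Feng24} is the following, where $NW(f)$ is the non-wandering set.

\begin{mainthm}\label{A}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed 3-manifold $M$, with quasi-isometric center and $NW(f)=M$. If $\pi_1(M)$ is not virtually solvable, then $f$ is accessible. If moreover $f$ is conservative and $C^r$ for some $r>1$, then it is stably a K-system, and so stably ergodic.
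\end{mainthm}

Two proofs are given in \cite{Feng24}. One combines the structure of the $su$-lamination \cite{HHU08b,HHU11} with the Gromov hyperbolicity of its leaves \cite{FP22} and an analysis of their circles at infinity \cite{FU24}. The other shows that $f$ is a collapsed Anosov flow, using \cite{FP23,BFP23}, and then applies \cite{FP21}. The second route now reaches much further. Feng and Ures \cite{FU26} treat collapsed Anosov flows with no recurrence assumption, and they describe a recent classification by Fenley and Potrie that makes \eqref{QI} unnecessary in Theorem~\ref{A}. These results are more general than ours, and their proofs are far longer.

Our proof rests on one observation: under the hypotheses on $f$, all unstable segments of length one grow at the same rate, up to a fixed factor. So sliding an unstable segment along stable leaves cannot make it much longer. It follows that a lifted $su$-leaf is a product plane of quadratic growth, and classical theorems of Plante and H\"older make $\pi_1(M)$ virtually metabelian.

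The length comparison is a coarse form of Margulis' construction of measures on unstable leaves \cite{Mar70}; compare the homogeneous growth condition of \cite{BSYY26}. Such measures were used to obtain global product structure by Hiraide \cite{Hir01} for Anosov diffeomorphisms and by Bohnet \cite{Boh13} for compact center foliations. We apply their idea inside an $su$-leaf, where the coarse estimate suffices.

\subsection{Classification}

Pujals proposed that transitive partially hyperbolic diffeomorphisms in dimension three should all come from the classical examples \cite{BW05}. This is false in general, but Bonatti and Zhang \cite{BZ20} proved it when the center is topologically neutral. The following extension is due to Feng \cite{Feng24} and, independently and assuming only chain recurrence, to Espitia, Martinchich and Potrie \cite{EMP24}.

\begin{mainthm}\label{B}
Let $f$ be a $C^1$ partially hyperbolic diffeomorphism of a closed 3-manifold $M$, with quasi-isometric center and $NW(f)=M$. Then one of the following holds:
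\begin{itemize}
\item a finite lift of an iterate of $f$ is conjugate to a skew product over an Anosov automorphism of $\T^2$;
\item an iterate of $f$ is a discretized Anosov flow.
\end{itemize}
\end{mainthm}

Both earlier proofs quote \cite{HP15} when $\pi_1(M)$ is virtually solvable. In the other case, Feng uses Theorem~\ref{A}, the homoclinic intersection numbers of \cite{BZ20} and the criteria of \cite{BW05}. Espitia, Martinchich and Potrie first use \cite{FP22,FP23,BFP23} to show that $\mF^c$ is the orbit foliation of a topological Anosov flow. They finish with an argument of Barthelm\'e and Gogolev on self orbit equivalences \cite[Appendix A]{EMP24}.

That last argument is the closest antecedent of our proof, and we use its scheme: periodic orbits are discrete in the orbit space, so some lift fixes a rectangle, and then it fixes everything. Our contribution is to run this scheme without first producing an Anosov flow. Periodic compact center leaves come directly from \eqref{QI} (Section~\ref{periodic}). The rectangle, which is found in \cite{EMP24} inside a lozenge, is found here in one foliation box by comparing a lift with its inverse; for a related use of non-cyclic stabilizers see \cite[Section 5]{BBM24}. The two alternatives of Theorem~\ref{B} separate only in the last few lines.

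\subsection{Remarks and organization}

The other two theorems in the introduction of \cite{Feng24}, on transitivity and on the existence of Anosov flows, are deduced there from these two, and we do not revisit them. We do prove the version of Theorem~\ref{A} announced in the abstract of \cite{Feng24}: on any $M$, failure of accessibility forces an $su$-torus (Proposition~\ref{torus}).

Section~\ref{models} recalls the two models, and Section~\ref{complete} collects the facts about foliations that both proofs need. Theorem~\ref{A} is proved in Section~\ref{access}. Theorem~\ref{B} is proved in Sections~\ref{periodic} and~\ref{classif}.

\section{The setting and the two models}\label{models}

\subsection{Quasi-isometric center}

Throughout, $M$ is a closed connected 3-manifold and $f$ is a $C^1$ diffeomorphism with a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles. For a suitable metric and some $\lambda<1$,
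\[
\|Df|_{E^s}\|\le\lambda,\qquad \|Df^{-1}|_{E^u}\|\le\lambda,\qquad
\|Df_x|_{E^s}\|<\|Df_x|_{E^c}\|<\|Df_x|_{E^u}\|\quad(x\in M).
\]
The bundles $E^s$ and $E^u$ integrate uniquely to foliations $\mF^s$ and $\mF^u$ by lines. All foliations have $C^1$ leaves tangent to a continuous bundle, and $\mF_K(x)$ is the closed ball of radius $K$ in the leaf of $x$.

We always assume \eqref{QI} and $NW(f)=M$. Both conditions pass to $f^{-1}$, so every statement below has a symmetric version with $s$ and $u$ exchanged.

\begin{thm}[{\cite[Theorem B$'$(1)]{Mar23}}]
If \eqref{QI} holds, there are invariant foliations $\mF^{cs}$ and $\mF^{cu}$, tangent to $E^s\oplus E^c$ and $E^c\oplus E^u$, whose intersection foliation is $\mF^c$.
\end{thm}

\subsection{Skew products and discretized Anosov flows}

A \emph{skew product} over $A:\T^2\to\T^2$ is a map that preserves a circle fibration over $\T^2$ and induces $A$ on the base. A \emph{discretized Anosov flow} is a partially hyperbolic diffeomorphism of the form $x\mapsto\phi_{\tau(x)}(x)$, with $\phi$ a topological Anosov flow and $\tau$ continuous. The following two criteria, valid for any $C^1$ partially hyperbolic diffeomorphism of $M$, translate our conclusions into these terms.

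\begin{thm}[\cite{Boh13}]\label{skew}
Suppose that the leaves of an invariant center foliation are circles of bounded length and that $E^u$ is oriented. Then the foliation has trivial holonomy, so it is a fibration. Its leaf space is $\T^2$, and the induced map is conjugate to an Anosov automorphism.
\end{thm}

\begin{thm}[{\cite[Proposition 3.3 and Theorem B(1)]{Mar23}}]\label{DAF}
Suppose that there are a center foliation $\mF^c$ and $D>0$ with $f(x)\in\mF^c_D(x)$ for all $x$. Then $f$ is a discretized Anosov flow.
\end{thm}

\section{Complete invariant foliations}\label{complete}

We work in the universal cover $\wt M$. We write $W^\sigma$ for the lift of $\mF^\sigma$ and $d_\sigma$ for the distance in its leaves. For a set $X$, let $W^\sigma(X)$ and $W^\sigma_K(X)$ be the unions of the leaves and of the balls $W^\sigma_K(x)$ over $x\in X$. We fix a lift $\tf$ of $f$ and orient the three bundles on $\wt M$.

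Let $G$ be the group of all lifts of all iterates $f^n$, $n\in\Z$. A lift of $f^n$ has \emph{degree} $n$. The elements of degree zero form the deck group $\Pi\cong\pi_1(M)$. The elements preserving the three orientations form a normal subgroup $G^+$ of finite index that contains all squares. Put $\Pi^+=\Pi\cap G^+$.

By \eqref{QI}, every iterate of a short center arc has length at most $2R$. Cutting longer arcs into short ones, we get
\[
\kappa(t):=\sup\{d_c(gx,gy): g\in G,\ y\in W^c_t(x)\}<\infty\qquad\text{for every }t>0 .
\]

The foliations $\mF^{cs}$ and $\mF^{cu}$ have no compact leaves \cite{HHU16}. Hence Novikov's theorem \cite{Nov65,Sol82} shows that their lifted leaves are planes and that no transversal in $\wt M$ meets a leaf twice. In particular:
\begin{itemize}
\item[(N)] A leaf of $W^u$ meets a leaf of $W^{cs}$ at most once. A leaf of $W^s$ meets a leaf of $W^{cu}$ at most once.
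\end{itemize}
By the Poincar\'e--Bendixson theorem, the leaves of $W^c$ are lines. By (N), each of them meets a small foliation box in at most one plaque. Thus:
\begin{itemize}
\item[(P)] Two points of one center leaf that are close in $\wt M$ are close for $d_c$.
\end{itemize}

Since $M$ is compact, holonomy along paths of bounded length is uniformly continuous. We use this in the following form.

\begin{lem}\label{cont}
Given $K,\epsilon>0$, there is $\eta>0$ such that for all $x\in\wt M$ and $x'\in W^u_\eta(x)$:
\begin{enumerate}
\item[(a)] if $y\in W^{cs}_K(x)$, then $W^{cs}_{K+1}(x')$ meets $W^u_\epsilon(y)$;
\item[(b)] if $y\in W^c_K(x)$, then $W^c(x')$ meets $W^u_\epsilon(y)$.
\end{enumerate}
\end{lem}

The next lemma is known \cite{Mar23,Feng24}. We include the usual proof.

\begin{lem}\label{compl}
In a leaf of $W^{cu}$, every center leaf meets every unstable leaf exactly once, and symmetrically in a leaf of $W^{cs}$. A leaf of $W^{cs}$ and a leaf of $W^{cu}$ share at most one center leaf.
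\end{lem}

\begin{proof}
Let $x'\in W^u(x)$ and $y\in W^c(x)$. As $n\to\infty$, the distance $d_u(\tf^{-n}x,\tf^{-n}x')$ tends to zero while $d_c(\tf^{-n}x,\tf^{-n}y)$ stays bounded. By Lemma~\ref{cont}(b) and invariance, $W^c(x')$ meets $W^u(y)$.

It follows that the union of the unstable leaves through a center leaf is saturated by both $W^u$ and $W^c$. This union is therefore open and closed in its leaf of $W^{cu}$, and equals that leaf. Uniqueness of the intersection is (N). Finally, two center leaves in one leaf of $W^{cu}$ are joined by an unstable segment, so by (N) they lie in different leaves of $W^{cs}$.
\end{proof}

\section{Accessibility and ergodicity}\label{access}

\subsection{Growth of unstable segments}

In this subsection $I$ and $J$ are compact unstable segments in $\wt M$, and $|I|$ is the length of $I$.

\begin{lem}\label{compare}
For every $K$ there is $C(K)$ such that $I\subset W^{cs}_K(J)$ implies
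\[
|\tf^nI|\le C(K)\,(|\tf^nJ|+1)\qquad\text{for all }n\ge0 .
\]
\end{lem}

\begin{proof}
Two points at $d_{cs}$-distance at most $K$ are joined by at most $m=m(K)$ stable or center segments of length at most one. Forward iterates of these segments have length at most $\kappa(1)$. So $\tf^nI\subset W^{cs}_{K'}(\tf^nJ)$ with $K'=m\kappa(1)$.

Let $\eta$ be given by Lemma~\ref{cont} for $K'$ and $\epsilon=1$. Cut $\tf^nJ$ into at most $|\tf^nJ|/\eta+1$ pieces of length at most $\eta$. If two points of $\tf^nI$ lie in the $W^{cs}_{K'}$-neighborhood of the same piece, then their unstable distance is at most one, by Lemma~\ref{cont}(a) and (N). Hence $|\tf^nI|\le|\tf^nJ|/\eta+1$.
\end{proof}

The next proposition is the only place in this section where $NW(f)=M$ is used.

\begin{prop}\label{growth}
There is $C_0$ such that $|\tf^nI|\le C_0|\tf^nJ|$ whenever $|I|=|J|=1$ and $n\ge0$.
\end{prop}

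\begin{proof}
We first recall why $\bigcup_{k\in\Z}\mF^{cs}(f^kx)$ is dense for every $x\in M$. Its closure $X$ is invariant and saturated by $\mF^{cs}$. So $Y=\bigcup_{y\in X}\mF^u_1(y)$ is a neighborhood of $X$, and $f^{-n}(Y)$ lies within $\lambda^n$ of $X$. An interior point of $Y$ outside $X$ would be wandering. Thus $X$ is open, and $X=M$.

Consequently, for each $(x,y)\in M\times M$ there are $K$ and $|k|\le K$ such that the interiors of the leafwise balls $\mF^{cs}_K(f^kx)$ and $\mF^u_{1/4}(y)$ meet. The intersection is transverse, so it persists for nearby pairs. By compactness, one $K$ serves for all pairs.

Let $\eta$ be given by Lemma~\ref{cont} for this $K$ and $\epsilon=1/4$. Take $x\in\wt M$, and apply the previous paragraph to the projections of $x$ and of the midpoint of $J$. We obtain $|k|\le K$ and $\gamma\in\Pi$ with
\[
W^u_\eta(\tf^kx)\subset W^{cs}_{K+1}(\gamma J).
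\]
Put $\Lambda=\max\|Df^{\pm1}\|$ and $\eta'=\Lambda^{-K}\eta$. Since $|\tf^n\gamma J|=|\tf^nJ|\ge1$, Lemma~\ref{compare} gives
\[
|\tf^nW^u_{\eta'}(x)|\le\Lambda^K|\tf^nW^u_\eta(\tf^kx)|\le 2\Lambda^KC(K+1)\,|\tf^nJ| .
\]
The segment $I$ is covered by $\lceil1/\eta'\rceil$ segments of the form $W^u_{\eta'}(x)$.
\end{proof}

\begin{prop}\label{slide}
There is $C$ such that, if $J\subset W^s_D(I)$ for some $D$, then $|J|\le C(|I|+1)$. The constant $C$ does not depend on $D$.
\end{prop}

\begin{proof}
Choose $n\ge0$ with $\lambda^nD\le1$, so that $\tf^nJ\subset W^{cs}_1(\tf^nI)$. Let $m_n\ge1$ be the infimum of $|\tf^nI'|$ over unstable segments $I'$ of length one. By Lemma~\ref{compare} and Proposition~\ref{growth},
\[
(|J|-1)\,m_n\le|\tf^nJ|\le C(1)\,(|\tf^nI|+1)\le C(1)\,\bigl(C_0(|I|+1)+1\bigr)\,m_n .
\]
Divide by $m_n$.
\end{proof}

Enlarging $C$, we assume that it also works with $s$ and $u$ exchanged.

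\subsection{The leaves of the $su$-lamination}

An \emph{accessibility class} is the set of points that can be reached from a given point by chains of stable and unstable segments. We need one standard fact about these classes.

\begin{thm}[{\cite[Proposition A.3]{HHU08a}}]
The union $\Gamma$ of the non-open accessibility classes is compact and invariant. These classes are the leaves of a lamination of $\Gamma$ by $C^1$ surfaces tangent to $E^s\oplus E^u$.
\end{thm}

If $f$ is not accessible, then $\Gamma\ne\emptyset$, because $M$ is connected. Let $\wt\Gamma$ be the lifted lamination. Each of its leaves carries the two transverse foliations $W^s$ and $W^u$. Their local product structure is uniform, because $\Gamma$ is compact.

\begin{prop}\label{leaf}
Let $L$ be a leaf of $\wt\Gamma$.
\begin{enumerate}
\item[(a)] In $L$, every stable leaf meets every unstable leaf exactly once.
\item[(b)] $L$ has at most quadratic growth.
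\item[(c)] Every center leaf meets $L$ exactly once.
\item[(d)] The stabilizer of $L$ in $\Pi$ is abelian.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $I\subset L$ be an unstable segment with endpoint $x$. Slide it in $L$ along stable leaves, keeping it an unstable segment. By Proposition~\ref{slide}, all the segments so obtained have length at most $\ell=C(|I|+1)$. By uniform continuity of holonomy, there is $\delta>0$ such that any unstable segment in $L$ of length at most $\ell$ can be slid further, in either direction, until its endpoint has moved a distance $\delta$. Hence the endpoint can be taken to any $y\in W^s(x)$.

This shows that $W^u(y)$ meets $W^s(z)$ for all $y\in W^s(x)$ and $z\in W^u(x)$. As in Lemma~\ref{compl}, the union of the stable leaves through an unstable leaf is then saturated by both foliations, so it equals $L$. Uniqueness is (N).

(b) Fix $x_0\in L$. By (a), projecting to $W^s(x_0)$ and $W^u(x_0)$ and using arclength there gives coordinates $L\cong\R^2$. By Proposition~\ref{slide}, a stable or unstable segment of length at most one has coordinate length at most $2C$, and conversely.

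A point at distance at most $t$ from $x_0$ in $L$ is reached by $O(t+1)$ stable and unstable segments of length at most one. So the ball of radius $t$ lies in a coordinate square of side $O(t+1)$. Each unit coordinate square has diameter at most $4C$ in $L$. Thus the ball is covered by $O((t+1)^2)$ sets of bounded diameter.

(c) By Lemma~\ref{compl}, $W^c(L)=W^{cs}(L)=W^{cu}(L)$. A set saturated by both $W^{cs}$ and $W^{cu}$ is open and closed, so $W^c(L)=\wt M$.

Suppose that $y,y'\in L$ lie on one center leaf, and let $z=W^s(y)\cap W^u(y')$. Then $z\in W^{cs}(y')\cap W^u(y')$, so $z=y'$ by (N). Hence $y'\in W^s(y)\cap W^{cu}(y)$, and $y'=y$.

(d) By (a), the space of stable leaves in $L$ is a line. The stabilizer acts freely on it, since $\mF^s$ has no closed leaf. By H\"older's theorem \cite{Hol01}, a group that acts freely on $\R$ by homeomorphisms is abelian.
\end{proof}

Statement (c) also appears, with a different proof, in \cite{FU24}.

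\subsection{Proof of Theorem~\ref{A}}\label{proofA}

The remaining step is the classical translation number argument.

\begin{thm}[\cite{Pla75}; see also \cite{GP79}]
A compact lamination with a leaf of subexponential growth carries a nonzero holonomy-invariant transverse measure that is finite on compact transversals.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $f$ is not accessible, and let $\mL$ be the set of leaves of $\wt\Gamma$. By Proposition~\ref{leaf}(c), any center leaf $c$ identifies $\mL$ with the closed subset $c\cap\wt\Gamma$ of the oriented line $c$. Two such identifications differ by holonomy. The order in which $c$ meets two given leaves is locally constant in $c$, hence constant. So $\mL$ is ordered, and $G^+$ preserves the order.

By Proposition~\ref{leaf}(b) and Plante's theorem, $\mL$ carries a nonzero $\Pi$-invariant Radon measure $\nu$. For $\alpha\in\Pi^+$ and $L\in\mL$ put
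\[
\rho(\alpha)=\nu[L,\alpha L),
\]
where $\nu[L,L')$ means $-\nu[L',L)$ if $L'<L$. Since $\nu$ is invariant, $\rho(\alpha)$ does not depend on $L$. Therefore $\rho:\Pi^+\to\R$ is a homomorphism.

Fix $L_0$ in the support of $\nu$. If $\alpha L_0\ne L_0$, then the open interval between $\alpha^{-1}L_0$ and $\alpha L_0$ contains $L_0$ and has positive measure, so $2\rho(\alpha)\ne0$. Thus $\ker\rho$ stabilizes $L_0$, and it is abelian by Proposition~\ref{leaf}(d). Hence $\Pi^+$ is metabelian and $\pi_1(M)$ is virtually solvable. This proves the first assertion.

For the second, accessibility is $C^1$-open when the center is one-dimensional \cite{Did03}. An accessible conservative $C^r$ partially hyperbolic diffeomorphism with $r>1$ and one-dimensional center is a K-system \cite{HHU08a,BW10}. This applies to $f$ and to all its $C^1$-small conservative $C^r$ perturbations.
\end{proof}

\section{Periodic center leaves}\label{periodic}

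Let $\mO$ be the space of center leaves of $\wt M$. For $p\in\mO$, let $S(p)$ and $U(p)$ be the sets of center leaves in $W^{cs}(p)$ and in $W^{cu}(p)$. By Lemma~\ref{compl} these are oriented lines, identified with $W^s(x)$ and $W^u(x)$ for any $x\in p$.

\begin{defn}
A leaf $p\in\mO$ is a \emph{saddle} if
\begin{enumerate}
\item[(i)] some nontrivial deck transformation fixes $p$, and
\item[(ii)] some $g\in G^+$ of nonzero degree fixes $p$ and no other element of $S(p)\cup U(p)$.
\end{enumerate}
\end{defn}

A saddle projects to an $f$-periodic circle in $M$. If $g$ is as in (ii), then on each of the four rays of $S(p)\cup U(p)$, either $g$ or $g^{-1}$ attracts every point to $p$. The goal of this section is to show that saddles are dense.

\subsection{A closing lemma}

The first half of the following proof is the usual fixed point argument for shadowing; compare \cite[Appendix A]{BZ20}.

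\begin{lem}\label{closing}
There is $K>0$ with the following property. For each $x\in\wt M$ there are $g_j\in G^+$ and $p_j\in\mO$ such that $\deg g_j\to\infty$, $d(x,p_j)\to0$, $g_jp_j=p_j$, and
\[
d_c(z,g_jz)\le K\qquad\text{for all }z\in p_j .
\]
\end{lem}

\begin{proof}
Since $NW(f)=M$, there are $x_j\to x$ and $e_j\in G$, of degrees $n_j\to\infty$, with $e_jx_j\to x$. Let $I$ be a short stable segment centered at $x$. For large $j$, each leaf of $W^{cu}$ through $I$ meets $W^s_1(x_j)$. Its image under $e_j$ meets $W^s_{\lambda^{n_j}}(e_jx_j)$, and so crosses $I$ near $x$.

Thus $e_j$ induces a continuous map $I\to I$ whose image shrinks to $x$. A fixed point gives an $e_j$-invariant leaf $F^u_j$ of $W^{cu}$ with $d(x,F^u_j)\to0$. Symmetrically, $e_j^{-1}$ gives an invariant leaf $F^s_j$ of $W^{cs}$. By Lemma~\ref{compl}, $p_j=F^s_j\cap F^u_j$ is an $e_j$-invariant center leaf, and $d(x,p_j)\to0$.

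Move $x_j$ along its stable leaf to $F^u_j$, and then along an unstable leaf to a point $y_j\in p_j$. By (N), the same construction applied to $e_jx_j$ produces $e_jy_j$. By local product structure both points tend to $x$. So (P) gives $d_c(y_j,e_jy_j)\le1$ for large $j$. Then $g_j=e_j^2\in G^+$ satisfies $d_c(y_j,g_jy_j)\le K_0:=1+\kappa(1)$.

Now $g_j$ is an increasing homeomorphism of the line $p_j$. If it has a fixed point, every orbit accumulates on a fixed point. If it has none, every orbit meets the arc from $y_j$ to $g_jy_j$. In either case, every orbit contains a point $z$ with $d_c(z,g_jz)\le K_0+\kappa(K_0)$. Take $K=\kappa(K_0+\kappa(K_0))$.
\end{proof}

\subsection{Density of saddles}

\begin{prop}\label{dense}
The union of the saddles is dense in $\wt M$.
\end{prop}

\begin{proof}
Let $K$ be as in Lemma~\ref{closing}, and let $\eta$ be given by Lemma~\ref{cont} and its symmetric version for $K$ and $\epsilon=1/2$. We show that $p=p_j$ is a saddle as soon as the degree $n$ of $g=g_j$ satisfies $\lambda^n\le\eta$.

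\emph{Condition} (ii). Suppose that $g$ fixes $p'\in S(p)\setminus\{p\}$. For $z\in p$, let $\varphi(z)$ be the length of the stable segment from $z$ to $p'$. This function is positive and continuous, and $\varphi(gz)\le\lambda^n\varphi(z)$. So it takes arbitrarily small and arbitrarily large values, and $\varphi(z)=1$ for some $z$. Then $\varphi(gz)\le\eta$ and $d_c(z,gz)\le K$. Lemma~\ref{cont}(b) gives $\varphi(z)\le1/2$, a contradiction. For $U(p)$, argue with $g^{-1}$.

\emph{Condition} (i). Choose points $z_i\in p$ with $d_c(z_i,z_k)\ge1$ for $i\ne k$. After passing to a subsequence, there are $\gamma_i\in\Pi$ such that $\gamma_iz_i$ converges. By (P) we may assume that the $\gamma_i$ are distinct. Each $\gamma_ig\gamma_i^{-1}$ is a lift of $f^n$ that moves $\gamma_iz_i$ by at most $K$. Only finitely many lifts of $f^n$ move a point of a given compact set by at most $K$, so we may assume that all these lifts equal one $g'$.

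For large $i\ne k$, the intersection $W^{cs}(\gamma_ip)\cap W^{cu}(\gamma_kp)$ is a center leaf. It is fixed by $g'$ and belongs to both $S(\gamma_ip)$ and $U(\gamma_kp)$. By (ii) it equals both $\gamma_ip$ and $\gamma_kp$. So $\gamma_k^{-1}\gamma_i\ne1$ fixes $p$.
\end{proof}

\begin{lem}\label{saddle}
Let $p$ be a saddle.
\begin{enumerate}
\item[(a)] A compact subset of $\wt M$ meets only finitely many leaves of the orbit $Gp$.
\item[(b)] The stabilizer of $p$ in $G^+$ is abelian.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The leaves in $Gp$ are the lifts of finitely many embedded circles.

(b) The stabilizer of $p$ in $\Pi^+$ acts freely and properly on the line $p$, so it is infinite cyclic. Exactly one of its two generators moves points forward along $p$. This generator is therefore central in the stabilizer of $p$ in $G^+$. The quotient embeds in $\Z$ by the degree, and a central extension of a cyclic group is abelian.
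\end{proof}

\section{Classification under the non-wandering condition}\label{classif}

\subsection{A lift that fixes every center leaf}

Fix a small $\epsilon_0>0$. For $x\in\wt M$, each leaf of $W^{cu}$ through $W^s_{\epsilon_0}(x)$ meets each leaf of $W^{cs}$ through $W^u_{\epsilon_0}(x)$ in one center leaf, which passes near $x$. These center leaves form a \emph{box} $B(x)\cong[-\epsilon_0,\epsilon_0]^2$, with coordinates given by signed arclength on $W^s(x)$ and $W^u(x)$. There is $\delta_0>0$, independent of $x$, such that $B(x)$ contains every center leaf passing within $\delta_0$ of $x$.

An element $h\in G^+$ that fixes $p=W^c(x)$ acts on $S(p)\cong\R$ and on $U(p)\cong\R$ by increasing homeomorphisms fixing $0$. It sends the leaf with coordinates $(a,b)$ to the leaf with coordinates $(ha,hb)$.

\begin{prop}\label{kernel}
Some $h\in G\setminus\{1\}$ fixes every center leaf.
\end{prop}

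\begin{proof}
\emph{Step 1: a lift that fixes two saddles.}
Take a saddle $p$, a point $x\in p$, an element $g$ as in (ii), and $\gamma\in\Pi^+\setminus\{1\}$ fixing $p$. By Lemma~\ref{saddle}(b), $g$ and $\gamma$ commute. They generate a copy of $\Z^2$, since $\deg g\ne0$ and $\gamma$ has infinite order. Replacing $g$ by $g^{-1}$ if necessary, we have $ga<a$ for all $a>0$ in $S(p)$.

By Proposition~\ref{dense}, there is a saddle $q=(a,b)\in B(x)$ with $a,b>0$ and $g^{-1}a\le\epsilon_0$. For each $n\ge1$, choose $k_n\in\Z$ so that $h_n=g^{k_n}\gamma^n$ satisfies
\[
ga<h_na\le a .
\]
By commutativity, $h_n^{-1}a<g^{-1}a$. So $h_na$ and $h_n^{-1}a$ both lie in $(0,\epsilon_0]$. At least one of $h_nb$ and $h_n^{-1}b$ lies in $(0,b]$. Hence $h_nq$ or $h_n^{-1}q$ belongs to $B(x)$.

The elements $h_n^{\pm1}$ are pairwise distinct, while $Gq\cap B(x)$ is finite by Lemma~\ref{saddle}(a). So two of them have the same value at $q$. Their quotient is an element $h\in G^+\setminus\{1\}$ that fixes $p$ and $q$.

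\emph{Step 2: $h$ fixes a rectangle pointwise.}
The rectangle $Q=[0,a]\times[0,b]\subset B(x)$ is $h$-invariant. By Lemma~\ref{saddle}(a), each saddle in $Q$ has a finite $h$-orbit. A periodic point of an increasing map is fixed, so $h$ fixes both coordinates of that saddle. Since saddles are dense, $h$ is the identity on $Q$.

\emph{Step 3: $h$ fixes every center leaf.}
Let $V\subset\wt M$ be the interior of the union of the $h$-invariant center leaves. It is nonempty by Step~2. Suppose that $y\in V$ lies on a saddle $p'$, and let $g'$ be as in (ii) for $p'$. By Lemma~\ref{saddle}(b), $h$ commutes with $g'$.

Now $h$ is the identity near $p'$ in $S(p')\cup U(p')$, and every point of this set is brought near $p'$ by a power of $g'$. So $h$ is the identity on $S(p')\cup U(p')$, and hence on $B(y)$. Thus $V$ contains the open $\delta_0$-ball about $y$. Such points $y$ are dense in $V$, so $V$ is closed. Therefore $V=\wt M$.
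\end{proof}

\subsection{Proof of Theorem~\ref{B}}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $N$ be the kernel of the action of $G$ on $\mO$. It is normal, and it is nontrivial by Proposition~\ref{kernel}. For $h\in N$ put $\tau_h(x)=d_c(x,hx)$. This function is continuous, by (P) and the continuity of $W^c$. It satisfies $\tau_{\gamma h\gamma^{-1}}(\gamma x)=\tau_h(x)$ for $\gamma\in\Pi$.

Suppose first that $N\cap\Pi=\{1\}$. Then $N$ contains an element $h$ of degree $k>0$. Since $[N,\Pi]\subset N\cap\Pi$, this element commutes with $\Pi$. So $\tau_h$ is $\Pi$-invariant, and is bounded by some $D$. Hence $f^k(x)\in\mF^c_D(x)$ for all $x\in M$. By Theorem~\ref{DAF}, $f^k$ is a discretized Anosov flow.

Suppose now that $N\cap\Pi\ne\{1\}$. This group acts freely and properly on a center leaf, so it is infinite cyclic. Let $h$ be a generator. Then $\gamma h\gamma^{-1}=h^{\pm1}$ for all $\gamma\in\Pi$, and $\tau_{h^{-1}}=\tau_h$ because $h$ is an isometry. Again $\tau_h$ is $\Pi$-invariant and bounded. So the leaves of $\mF^c$ are circles of bounded length. Apply Theorem~\ref{skew} to the lift of $f^2$ that $\tf^2$ induces on the finite cover $\wt M/\Pi^+$, where $E^u$ is oriented.
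\end{proof}

\subsection{Existence of an $su$-torus}

This subsection is not needed for Theorems~\ref{A} and~\ref{B}. It combines the two arguments to remove the hypothesis on $\pi_1(M)$. Together with \cite{HHU08a,BW10}, it recovers the Hertz--Hertz--Ures conjecture for systems with quasi-isometric center.

\begin{prop}\label{torus}
If $f$ is not accessible, then there is an embedded torus tangent to $E^s\oplus E^u$.
\end{prop}

\begin{proof}
Keep $\mL$, $\rho$ and $L_0$ from Section~\ref{proofA}, and put $Z=\ker\rho$. Take $p$, $g$ and $\gamma$ as in Step~1 above. Since $\gamma$ moves the point $p\cap L_0$, it moves $L_0$, so $\rho(\gamma)\ne0$.

The homomorphism $\rho'(\alpha)=\rho(g\alpha g^{-1})$ agrees with $\rho$ at $\gamma$. If $\rho(\alpha)>0$, then $\alpha$ moves every element of $\mL$ forward. So does $g\alpha g^{-1}$, and hence $\rho'(\alpha)\ge0$. Applying this to the elements $\alpha^m\gamma^k$, $m,k\in\Z$, we get $\rho'=\rho$. Thus $g$ normalizes $Z$, and $[g,\Pi^+]\subset Z$.

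By Proposition~\ref{leaf}(a) and (c), every leaf of $W^{cs}$ meets every leaf of $W^{cu}$. If $g^2$ fixes $q\in\mO$, it therefore fixes $W^{cs}(p)\cap W^{cu}(q)\in S(p)$, which must be $p$. Then $q\in U(p)$, so $q=p$. It follows that every element of $G$ commuting with $g^2$ fixes $p$.

The abelian group $Z$ acts freely and properly on the plane $L_0$, so it is trivial, $\Z$ or $\Z^2$. In the first two cases $Z$ commutes with $g^2$. It then fixes the point $p\cap L_0$, and so is trivial. But then $\Pi^+$ commutes with $g$, fixes $p$, and is cyclic. This is impossible, because $\Pi^+$ acts freely, properly and cocompactly on $\wt M\cong L_0\times\R\cong\R^3$.

So $Z\cong\Z^2$, and $L_0$ projects to a compact leaf of $\Gamma$. Its fundamental group is abelian by Proposition~\ref{leaf}(d), so this leaf is a torus.
\end{proof}

\end{document}
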